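\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\pl}{\operatorname{pl}}
\newcommand{\gpl}{\operatorname{gpl}}
\newcommand{\analyze}[1]{\smallskip\noindent {\small \bf #1}}

\begin{document}

\title{Words whose prefixes are products of few palindromes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
If every prefix of a word is a product of at most $k$ palindromes, then the word can be built from letters in $O(k)$ rounds of concatenating and taking powers. This bound is optimal up to the constant, and it remains true for palindromes in the free group. We deduce a characterization of prefix-closed languages of bounded palindromic length, and the free group version of the conjecture of Frid, Puzynina and Zamboni.
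\end{abstract}
\subjclass{68R15}
\keywords{palindromic length, periodicity, free groups}

\maketitle

The palindromic length of a word is the least number of palindromes whose product it is. Frid, Puzynina and Zamboni \cite{FPZ} conjectured that an infinite word is eventually periodic if its factors have bounded palindromic length. The value for a single word says little about its structure. For example, Holub and M\"uller \cite{HM} proved that fully bordered words are products of two palindromes, although they arise from a construction with arbitrarily many nested steps. The question behind the conjecture is therefore what a finite word looks like when \emph{all its prefixes} have small palindromic length.

We answer this question. If each prefix of $w$ is a product of at most $k$ palindromes, then $w$ can be obtained from letters in at most $Ck$ rounds, where a round forms products $uv$ and powers $u^n$ of words obtained earlier (Theorem \ref{thm:main}). The constant $C$ is absolute, the exponents are arbitrary, and the linear dependence on $k$ cannot be improved. Moreover, the palindromes may be taken in the free group, where they can cancel each other. It follows that palindromic length is bounded on a prefix-closed language in the free group exactly when it is bounded in the free monoid, and we describe all such languages (Theorem \ref{thm:lang}). In particular, the conjecture holds in free groups (Theorem \ref{thm:inf}).

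The conjecture was proved for power-free words and some others in \cite{FPZ}, and for Sturmian words in \cite{FridSturm}. Saarela \cite{Saarela} showed that it is enough to consider prefixes. A proof in full generality was given by Rukavicka \cite{Ruk}. That result is qualitative and concerns the free monoid, and we do not use it. No lower bound in terms of length alone is possible, since the growth can be arbitrarily slow \cite{AP}. For power-free words, our bound specializes to the logarithmic growth conjectured by Frid \cite{FridTM}. Palindromic length in free groups was studied in \cite{BST,Saarela}, and recently in \cite{DFNT,Liao}. Its relation to involutions and noncrossing pairings (Lemma \ref{lem:group}) is known; see \cite{Dyer,Liao,Saarela}. The strategy of counting the prefixes of small palindromic length comes from \cite{FPZ}. Our restriction to points near the ends of periodic factors resembles the base positions of \cite{Ruk}, and the shortening of powers recalls \cite{Jez,RukPow}.

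\section{Preliminaries}

The alphabet $\Sigma$ is arbitrary. A word $w=w_1\cdots w_n$ has \emph{positions} $1,\dots,n$ and \emph{points} $0,\dots,n$, where the point $i$ separates the positions $i$ and $i+1$. An \emph{interval} is the part of $w$ between two points, and we apply to it all notions defined for the factor it spells. The reversal of $w$ is $w^R$, and \emph{the period} of a word is its smallest period. We use the theorem of Fine and Wilf \cite{Lothaire}: a word of length at least $p+p'$ with periods $p$ and $p'$ has a period $\gcd(p,p')$. All constants in the $O$-notation are absolute.

The palindromic length of $v$ is denoted by $\pl(v)$. Reversal extends to an antiautomorphism of the free group on $\Sigma$, whose fixed elements are again called palindromes. The least number of these whose product is $v$ is denoted by $\gpl(v)$. Clearly $\gpl(v)\le\pl(v)$, and $abca=aba\cdot a^{-2}\cdot aca$ shows that the inequality can be strict.

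Words of length at most one have \emph{depth} $0$. A word has depth at most $d+1$ if it is of the form $uv$ or $u^n$, $n\geq 1$, where $u$ and $v$ have depth at most $d$.

In proofs we use a variant of depth that behaves well on factors. Let $\HH_0$ be the set of words of length at most one. Let $\HH_{s+1}$ consist of the words in $\HH_s^2=\HH_s\HH_s$, and of all factors of $z^\omega$ for primitive words $z$ with $z^6\in\HH_s^2$. These sets increase with $s$ and are closed under factors and reversal. The \emph{height} $h(v)$ is the least $s$ with $v\in\HH_s$.

Let $b_s(v)$ be the least $m\geq1$ with $v\in\HH_s^m$. This quantity does not increase when we pass to a factor, and
\[
b_s(uv)\le b_s(u)+b_s(v),\qquad b_{s+1}(v)\le\lceil b_s(v)/2\rceil .
\]
Repeatedly cutting off the longest prefix that lies in $\HH_s$, we factorize $v$ into its \emph{$s$-blocks}. There are $b_s(v)$ of them, and each prefix $u$ of $v$ lies within the first $b_s(u)$.

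\begin{lemma}\label{lem:power}
Let $z$ be primitive and $z^6\in\HH_s$. Then all factors of $z^\omega$ are in $\HH_s$, and those of length at most $2|z|$ are in $\HH_{s-1}$.
\end{lemma}
\begin{proof}
Clearly $s\geq 1$. We claim that $y^6\in\HH_{s-1}^2$ for some conjugate $y$ of $z$. Suppose that $z^6\notin\HH_{s-1}^2$. Then $z^6$ is a factor of $y^\omega$ for a primitive $y$ with $y^6\in\HH_{s-1}^2$, and it is not a factor of $y^6$. Hence $6|z|>5|y|$, and $y$ is a conjugate of $z$ by the theorem of Fine and Wilf. This proves the claim, and with it the first assertion. Moreover, $y^6$ has a factor in $\HH_{s-1}$ of length at least $3|z|$. That factor contains every factor of $z^\omega$ of length at most $2|z|$.
\end{proof}

Thus all factors of $z^\omega$ of length at least $6|z|$ have the same height. A word with the period $p$ is \emph{long} if its length is at least $25p$. Lemma \ref{lem:power} yields, for $s\geq1$:
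\begin{equation}\label{eq:dich}
\text{if $v\in\HH_s$, then $b_{s-1}(v)\le 13$, or $v$ is long and has height $s$.}
\end{equation}
It also shows that every word of $\HH_s\setminus\HH_{s-1}^2$ has the form $y^ny'$ with $y,y'\in\HH_{s-1}$. By induction, the depth of $v$ is at most $2h(v)$.

A \emph{run} in a word is an interval with the period $p$ and of length at least $6p$ that cannot be extended on either side without losing this period.

\begin{lemma}\label{lem:runs}
Two distinct runs of the same height, with the periods $p\le p'$, share fewer than $6p$ positions.
\end{lemma}
\begin{proof}
By the theorem of Fine and Wilf, the common part is shorter than $2p'$. By Lemma \ref{lem:power}, its height is smaller than that of the runs. It is therefore shorter than $6p$.
\end{proof}

\begin{lemma}\label{lem:six}
Let $I$ be an interval of a word, and let $h(I)<h(v)$. Then occurrences of $v$ start at no more than six points of $I$, and end at no more than six points of $I$.
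\end{lemma}
\begin{proof}
Let $v$ start at points $y_1<\dots<y_7$ of $I$, and let $z$ be the factor between $y_1$ and $y_7$. Since $h(z)<h(v)$, the word $z$ is a prefix of $v$. Two of the points have a distance $g\le|z|/6$, and $g$ is a period of $v$. Lemma \ref{lem:power} now gives $h(v)\le h(z)$, a contradiction. The second assertion is symmetric.
\end{proof}

\begin{lemma}\label{lem:kraft}
Let $v$ be a product of words, of which $m$ satisfy $b_s\le M$ and the others have heights $j_1,\dots,j_r\le s$. Then
\[
b_s(v)-1\le (M+1)m+2\sum_{i=1}^r2^{j_i-s}.
\]
\end{lemma}
\begin{proof}
Cutting out the $m$ words leaves factors $v_0,\dots,v_m$, and
\[
b_s(v)-1\le(M+1)m+\sum_i(b_s(v_i)-1).
\]
We may thus assume $m=0$. The case $s=0$ is clear. For $s>0$, cut out the words of height $s$ in the same way, with $M=1$. For the remaining factors use $b_s-1\le(b_{s-1}-1)/2$ and induction.
\end{proof}

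Let $s\geq1$. An \emph{$s$-shortening} of a word $A$ is obtained as follows. Factorize $A$ into $b_s(A)$ words of $\HH_s$, and consider each factor that is long and has height $s$. If $p$ is its period, delete from it a multiple of $p$ consecutive letters, so that its length becomes at least $24p$ and less than $25p$. The result does not depend on the place of the deletion. We always take it at distance at least $6p$ from both ends of the factor.

\begin{lemma}\label{lem:short}
If $A'$ is an $s$-shortening of $A$, then
\[
2b_s(A)-1\le b_{s-1}(A')\le13\,b_s(A).
\]
If $h(A)=s$, then also $b_{s-1}(A')\geq2$.
\end{lemma}
\begin{proof}
The upper bound follows from \eqref{eq:dich} and Lemma \ref{lem:power}. A shortened factor keeps its height, which gives the last assertion.

Join the $(s-1)$-blocks of $A'$ in consecutive groups of two, the last group possibly consisting of one block. Each group lies in $\HH_s$. Let $F$ be a shortened factor, with the period $p$. A block contains fewer than $6p$ letters of $F$, so a group contains fewer than $12p$. Since $|F|\geq24p$, some group lies inside $F$. We can insert the deleted periods back into this group, and it stays in $\HH_s$ by Lemma \ref{lem:power}. Doing so for every $F$ yields $b_s(A)\le\lceil b_{s-1}(A')/2\rceil$.
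\end{proof}

A point is \emph{deep} in a run with the period $p$ if the run extends at least $12p$ letters to each side of it. A point of $w$ is \emph{shallow} if it is deep in no run of $w$. In a fully bordered word, read cyclically, a short square is centered at every point except two \cite{HM}. High powers behave differently.

\begin{lemma}\label{lem:shallow}
A word $w$ of height $H\geq1$ has at least $2^{H-1}$ shallow points.
\end{lemma}
\begin{proof}
Let $\rho$ be a run of height $s$ with the period $p$ that has a deep point. Let $I'$ be an interval of length $6p$ within the first or the last $12p$ letters of $\rho$. Then $h(I')=s$, and no interior point of $I'$ is deep in $\rho$. By Lemma \ref{lem:runs}, no such point is deep in another run of height $s$ either, because $\rho$ extends at least $12p$ letters to one side of it.

Call an interval \emph{$s$-good} if its height exceeds $s$ and none of its interior points is deep in a run of height exceeding $s$. Either $w$ itself or an interval $I'$ as above is $(H-1)$-good. We show that an $s$-good interval $I$, $s\geq1$, contains two $(s-1)$-good intervals without a common interior point.

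\analyze{Case 1.} Some interior point of $I$ is deep in a run $\rho$ of height $s$, with the period $p$. Since $h(I)>s$, the interval $I$ is not contained in $\rho$. Hence it contains the first or the last $12p$ letters of $\rho$, and we take the two halves of these.

\analyze{Case 2.} There is no such point. Let $I_0$ be the shortest prefix of $I$ outside $\HH_{s-1}$, and let $I_1$ be the suffix of $I$ starting with the last letter of $I_0$. Then $I_1\notin\HH_{s-1}$, since otherwise $I\in\HH_{s-1}^2$. We take $I_0$ and $I_1$.

\smallskip
We obtain $2^{H-1}$ intervals that are $0$-good, no two with a common interior point. Each of them has an interior point, and this point is shallow.
\end{proof}

A \emph{pairing} of a word $u$ is a set of disjoint pairs of positions such that paired positions carry equal letters, and no two pairs $\{i,j\}$, $\{i',j'\}$ satisfy $i<i'<j<j'$. Let $\delta(u)$ be the least number of unpaired positions in a pairing of $u$.

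Suppose that positions $\alpha<\beta$ carry equal letters and are not paired with each other. Suppose also that the set of positions between them, or the set of positions outside $[\alpha,\beta]$, consists of whole pairs and unpaired positions. We can then make a \emph{switch}: pair $\alpha$ with $\beta$, and pair their former partners with each other if both exist. These partners lie on the same side of $\{\alpha,\beta\}$, and no remaining pair separates them. The result is thus a pairing, and the number of unpaired positions has not increased.

A word is \emph{reduced} if no two adjacent letters are equal. For $v=v_1\cdots v_n$ and a new letter $\#$, the word $\hat v=\#v_1\#v_2\cdots\#v_n$ is reduced.

\begin{lemma}\label{lem:group}
For every word $v$, we have $\delta(\hat v)\le2\gpl(v)$.
\end{lemma}
\begin{proof}
Consider the group generated by $\Sigma\cup\{\#\}$ subject to the relations that all generators are involutions. Each of its elements is represented by a unique reduced word. The homomorphism $\varphi\colon a\mapsto\#a$ from the free group satisfies $\varphi(g^R)=\#\varphi(g)^{-1}\#$. If $g$ is a palindrome, then $\varphi(g)\#$ is its own inverse, so its reduced word is a palindrome. Hence $\varphi(g)$ is represented by a word with $\delta\le2$, and $\varphi(v)$ by a word with $\delta\le2\gpl(v)$. By a switch, cancelling two equal adjacent letters does not increase $\delta$. Such cancellations lead to $\hat v$.
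\end{proof}

A \emph{band} of a pairing is a maximal sequence of its pairs of the form $\{i,j\}$, $\{i+1,j-1\},\dots,\{i+r,j-r\}$, where $i+r<j-r$. It occupies two mutually reversed intervals, its left and right \emph{side}. Their height is the height of the band. A band \emph{precedes} another one if it is higher, or if the heights are equal and it starts further to the left.

A pairing of a reduced word with $k$ unpaired positions has at most $2k$ bands. Indeed, nesting turns the bands and unpaired positions into a forest. Its leaves are the $k$ unpaired positions, and a band with a single child has a leaf as this child.

\begin{lemma}\label{lem:normal}
Every word $u$ has a pairing with $\delta(u)$ unpaired positions and the following property. Let $\{i,j\}$, $i<j$, belong to a band $B$, and let $(\alpha,\beta)$ be $(i-1,j+1)$ or $(i+1,j-1)$. If $\alpha<\beta$ are positions of $u$ carrying equal letters, and neither lies in a band preceding $B$, then $\{\alpha,\beta\}$ belongs to $B$.
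\end{lemma}
\begin{proof}
Give each band the key $(\text{height},-\text{first position},\text{length})$, and compare keys lexicographically. Among the pairings with $\delta(u)$ unpaired positions, choose one whose decreasing list of keys is lexicographically greatest.

If the property fails for $B$, make the switch at $\alpha,\beta$. It destroys no pair of $B$ or of a preceding band. Each of these bands is therefore contained in a new band, and $B$ is contained properly. Let $B_1$ be the first of them that is contained properly. The bands preceding $B_1$ remain, and $B_1$ is replaced by a band with a greater key. The list has increased, a contradiction.
\end{proof}

\section{Words of small palindromic length}

Our main tool is an upper bound on the number of shallow points that can be reached with few unpaired positions.

\begin{theorem}\label{thm:count}
There is an absolute constant $c$ with the following property. For every reduced word $w$ and every $k\geq1$, at most $2^{ck}(3/2)^{h(w)}$ shallow points $X$ of $w$ satisfy $\delta(w_1\cdots w_X)\le k$.
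\end{theorem}
\begin{proof}
Put $H=h(w)$. Let $X$ be such a point, and fix a pairing of $u=w_1\cdots w_X$ as in Lemma \ref{lem:normal}. The sides of the bands and the unpaired letters are called \emph{pieces}. There are at most $5k$ of them, and $u$ is their product. The \emph{level} of a piece or a band is its height in $u$. Levels, and the order of bands, are kept when we modify the pieces below.

We shall describe $X$ to a reader who knows $w$. The description consists of the set of levels of the bands and of a string of $O(k)$ bits. The number of possible sets of levels is at most
\[
\sum_{i\le2k}\binom{H+1}{i}\le4^k\sum_{i}\binom{H+1}{i}2^{-i}=4^k(3/2)^{H+1},
\]
so this will prove the theorem.

We gradually shorten and remove the bands. At any moment, what remains of $u$ is a sequence of possibly empty words, called \emph{gaps}, separated by the removed sides. One gap $G$ is designated as \emph{open}. We maintain the following invariant.
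\begin{quote}
The reader knows all gaps other than $G$, and a word $G^+$ having $G$ as a prefix. The reader also knows an interval $J$ of $w$ containing $X$, and an identification of $J$, or of its reversal, with an equal suffix of $G^+$. Under this identification, $X$ is the right end of $G$.
\end{quote}
We denote that suffix by $J$ as well. The gaps, with $G$ replaced by $G^+$, are called \emph{texts}. Initially $G=u$ is the only gap, and $G^+=J=w$.

We proceed in steps $s=H,H-1,\dots,1$. Step $s$ is \emph{active} if some band has level $s$ or $s+1$; the reader knows which steps these are. Nothing happens in the other steps. An active step consists of three operations.
\begin{enumerate}
\item Narrow $J$ to an interval of height less than $s$.
\item Apply an $s$-shortening to each band of level $s$ or $s+1$, treating its two sides symmetrically.
\item Remove the bands of level $s+1$, in the order of precedence.
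\end{enumerate}
By Lemma \ref{lem:short}, a side of level $j$ satisfies $2\le b_{j-1}\le13$ after its first shortening, and $3\le b_{j-2}\le169$ after the second.

Let $W_s$ be the sum of $2^{j-s}$ over all pieces of level $j\le s+1$. Then $\sum_sW_s\le20k$, and $W_s\geq1$ if step $s$ is active. Lemma \ref{lem:kraft} shows that, in an active step,
\begin{align}
\sum_{\text{gaps}}(b_s-1)&=O(W_s)\quad\text{before operation (2),}\label{eq:before}\\
\sum_{\text{texts}}(b_{s-1}-1)&=O(W_s)\quad\text{after operation (2).}\label{eq:after}
\end{align}
For \eqref{eq:after} we also use that $G^+$ exceeds $G$ by a suffix of $J$, whose height will be less than $s$ at that time. We now show that each operation can be communicated in $O(W_s)$ bits.

\analyze{Claim 1.} \emph{Operation (1) needs $O(W_s)$ bits.}
The part of $J$ lying in $G$ is covered by the first $b_s(G)$ of the $s$-blocks of $J$. We send, in unary, the index of such a block containing the right end of $G$. By \eqref{eq:before}, this takes $O(W_s)$ bits.

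By \eqref{eq:dich}, the chosen block either has at most thirteen $(s-1)$-blocks, or it is long and has height $s$. In the latter case, let $p$ be its period. As $X$ is shallow in $w$, it lies within $12p$ of an end of the block. It is therefore in one of twelve fixed intervals of length $2p$, and these are in $\HH_{s-1}$ by Lemma \ref{lem:power}. In both cases, $O(1)$ further bits specify a subinterval of height less than $s$ containing $X$. This is the new $J$, and $G^+$ is cut off at its right end.

\analyze{Claim 2.} \emph{Operation (2) needs $O(W_s)$ bits.}
In the texts, consider all runs $\rho_i$ of height $s$ whose length is at least $24$ times their period $p_i$. The \emph{core} of $\rho_i$ is obtained by omitting $6p_i$ letters at each end. The reader knows the cores, and they are pairwise disjoint by Lemma \ref{lem:runs}.

Each factor that we shorten lies in some $\rho_i$, and the deleted letters lie in the core. Thus the operation replaces each core with one of its prefixes, whose length is at least $12p_i$ and is unchanged modulo $p_i$. It is enough to send, in unary, the number $n_i\geq12$ of full periods in each new core.

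The new core contains $\lfloor n_i/6\rfloor$ disjoint intervals of height $s$. Each of them has a boundary between two $(s-1)$-blocks of the new text in its interior. Hence $\sum_in_i=O(W_s)$ by \eqref{eq:after}.

Every deletion is followed, in the same piece, by six periods, which form a word of height $s$. The suffix $J$ of $G^+$ has a smaller height, so no letter of it is deleted. The invariant is preserved.

\analyze{Claim 3.} \emph{Operation (3) needs $O(W_s)$ bits.}
Factorize into $(s-1)$-blocks all texts that have at least two of them. By \eqref{eq:after}, we get $O(W_s)$ blocks.

Let $B$ be a band of level $s+1$. Its sides now satisfy $b_{s-1}\geq3$. Let $x$ be the first point of its left side that is the left end of a block. The part of the side after $x$ has height at least $s$. So it contains the shortest word $v$ of height at least $s$ that starts at $x$ in the text. Let $y$ be the point of the right side corresponding to $x$. The word $v^R$ ends at $y$.

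Going through the blocks from left to right, we write an opening parenthesis if the left end of the block is a point $x$. Then we write a closing parenthesis for each point $y$ that immediately follows a letter of the block, and then a separator. Since bands do not cross, the reader can match the parentheses. The reader thus learns, for every band, the point $x$, the word $v$, and a block containing $y$. By Lemma \ref{lem:six}, three more bits per band determine $y$. There are at most $W_s$ bands of level $s+1$, so we have used $O(W_s)$ bits. The reader now knows one pair of each of these bands.

We remove the bands in the order of precedence, which is the order of their points $x$. When the turn of $B$ comes, all preceding bands have been removed. Shortening has preserved the first and the last letter of each piece. By Lemma \ref{lem:normal}, the band $B$ is therefore found by extending its known pair inwards and outwards for as long as the two letters agree, stay in their gaps, and do not meet. We send two bits saying whether a side of $B$ ends at the right end of $G$, and if so, which one.

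\analyze{Case 1.} Neither side ends there. Then extension in the texts gives the same result as extension in the gaps, so the reader finds $B$ and removes it. If $G$ is split, its last part remains open, and $J$ is cut down to its part lying after the removed letters.

\analyze{Case 2.} A side $S$ ends there. Let $S'$ be the other side. The reader finds the left end of $S$ and the right end of $S'$ by extension, as before. Extending in the opposite direction as far as the texts allow, the reader obtains mutually reversed intervals $S^+\supseteq S$ and $S'^+\supseteq S'$.

Cut $J$ down to its intersection with $S^+$, and transfer it by reflection into $S'^+$. Now $X$ corresponds to the left end of $S'$. After the removal of $B$, the gap ending at this point is declared open. Its text extends to the right end of the new copy of $J$. The gap following $S$ is empty, and the reader knows both ends of all other gaps. The invariant holds again, and Claim 3 is proved.

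\smallskip
After step $1$, the remaining pieces have level at most $1$, and each has length at most $13$. Hence $|G|=O(k)$. We send, in unary, the distance from the left end of $J$ to the right end of $G$. This determines $X$. The reader can recognize the end of each message, and their total length is $O(k+\sum_sW_s)=O(k)$.
\end{proof}

The main result now follows by comparing two exponentials.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. If $k\geq1$ and every prefix $v$ of a word $w$ satisfies $\gpl(v)\le k$, then both the height of $\hat w$ and the depth of $w$ are at most $Ck$. In particular, this holds if every prefix of $w$ is a product of at most $k$ palindromes.
\end{theorem}
\begin{proof}
Let $w$ be nonempty and $H=h(\hat w)$. A prefix of $\hat w$ has the form $\hat v$ or $\hat v\#$, so it satisfies $\delta\le3k$ by Lemma \ref{lem:group}. Lemma \ref{lem:shallow} and Theorem \ref{thm:count} give
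\[
2^{H-1}\le2^{3ck}(3/2)^H,
\]
whence $H=O(k)$. The depth of $\hat w$ is at most $2H$, and erasing the letter $\#$ does not increase depth.
\end{proof}

Every upper bound in terms of depth now becomes a lower bound on palindromic length. For instance, a word of depth $d$ has at most $2^dm$ distinct factors of length $m$, since a product or a power creates at most $m-1$ new ones. A word with $Km$ factors of some length $m$ therefore has a prefix with $\gpl\geq C^{-1}\log_2K$. Similarly, a word of depth $d$ without $p$-th powers, $p\geq2$, has length at most $p^d$. A word of length $n$ without $p$-th powers therefore has a prefix with
\begin{equation}\label{eq:log}
\gpl\geq\frac{\log n}{C\log p}.
\end{equation}

Both Theorem \ref{thm:main} and \eqref{eq:log} are optimal up to the constant. Let $q\geq2$, let $a_0,a_1,\dots$ be distinct letters, let $Z_0$ be empty, and put $Z_{i+1}=(Z_ia_i)^{q-1}Z_i$. Then $|Z_i|=q^i-1$, and by induction all prefixes of $Z_i$ satisfy $\pl\le2i$. The letter at a position $n$ is $a_j$, where $q^j$ is the highest power of $q$ dividing $n$. If $q^j$ is the highest power dividing $\ell$, a factor with a period $\ell$ is thus shorter than $\ell+q^{j+1}\le(q+1)\ell$. So $Z_i$ has no $(q+1)$-th power, and its depth is at least $\log(q^i-1)/\log(q+1)$, which is of order $i$.

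Bounded depth alone does not imply bounded palindromic length, as the words $(abc)^n$ show. The next lemma identifies the only obstruction.

\begin{lemma}\label{lem:sym}
If $m\geq1$, $\gpl(z^n)\le m$ and $n\geq9m$, then $z$ is a product of two, possibly empty, palindromes.
\end{lemma}
\begin{proof}
Let $z$ be nonempty. By Lemma \ref{lem:group}, the word $\hat z^{\,n}$ has a pairing with at most $2m$ unpaired positions and at most $8m$ sides of bands. Its length is at least $18m|z|$, so some side has length at least $2|z|$. Erasing $\#$, we see that $z^n$ contains the reversal of a conjugate of $z$. Hence $z^R$ is a conjugate of $z$. Writing $z=fg$ and $z^R=gf$, we get $f=f^R$ and $g=g^R$.
\end{proof}

\begin{theorem}\label{thm:lang}
For a set $L$ of words closed under taking prefixes, the following are equivalent.
\renewcommand{\theenumi}{\alph{enumi}}
\begin{enumerate}
\item The function $\pl$ is bounded on $L$.\label{la}
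\item The function $\gpl$ is bounded on $L$.\label{lb}
\item There is $d$ such that each word of $L$ is obtained from words of length at most one in $d$ rounds of forming products $uv$, and powers $z^n$ in which $z$ is a product of two palindromes.\label{lc}
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly \eqref{la} implies \eqref{lb}.

Let $\gpl\le k$ on $L$, where $k\geq1$. The inverse of a palindrome is a palindrome, so $\gpl\le2k$ on all factors of words of $L$. Build $w\in L$ in $Ck$ rounds by Theorem \ref{thm:main}. Each power $z^n$ that is used is a factor of $w$. If $z$ is not a product of two palindromes, then $n<18k$ by Lemma \ref{lem:sym}, and this power can be formed by $\lceil\log_218k\rceil$ rounds of products. This proves \eqref{lc}.

If all prefixes of $u$ and $v$ satisfy $\pl\le m$, then all prefixes of $uv$ satisfy $\pl\le2m$. If moreover $u=fg$ with palindromes $f$ and $g$, then $u^j=(fg)^{j-1}f\cdot g$ is a product of two palindromes for each $j\geq 1$. Prefixes of $u^n$ then satisfy $\pl\le m+2$. Thus \eqref{lc} implies $\pl\le3^d$ on $L$.
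\end{proof}

We finally return to infinite words. For $\pl$ in place of $\gpl$, the eventual periodicity in the following theorem is the result of \cite{Ruk}.

\begin{theorem}\label{thm:inf}
The prefixes of an infinite word $w$ have bounded palindromic length in the free group if and only if $w=u(fg)^\omega$, where $u$ is a finite word and $f$, $g$ are palindromes.
\end{theorem}
\begin{proof}
Prefixes of $u(fg)^\omega$ satisfy $\pl\le|ufg|+2$. Conversely, let $\gpl$ be bounded on the prefixes of $w$. By Theorem \ref{thm:main}, the prefixes of $\hat w=\#w_1\#w_2\cdots$ have bounded height. Choose the least $s$ such that some infinite suffix $x$ of $\hat w$ has all its prefixes in $\HH_s$. Then $s\geq1$, and by minimality $x$ has a prefix $vv'$ with $v,v'\notin\HH_{s-1}$.

No longer prefix of $x$ lies in $\HH_{s-1}^2$. Each of them is therefore a factor of $y^\omega$ for some primitive $y$ with $y^6\in\HH_s$. Since $v\notin\HH_{s-1}$, Lemma \ref{lem:power} gives $2|y|<|v|$. Hence infinitely many prefixes of $x$ have a common period, and $x$ is periodic. It follows that $w=uz^\omega$. The function $\gpl$ is bounded on the factors $z^n$ of $w$, and Lemma \ref{lem:sym} shows that $z$ is a product of two palindromes.
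\end{proof}

\end{document}
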